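\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\sech}{sech}

\title{A short proof of the stability transitions of NLS action ground-states\\ on the $\T$ and tadpole graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
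Agostinho, Correia and Tavares proved that, near the $L^2$-critical exponent, the action ground-states of the nonlinear Schr\"odinger equation on the $\T$ and tadpole graphs change stability at least twice as the frequency grows. We give a short proof of their theorem, including the full picture at the critical exponent. No formula for the mass is needed: Pohozaev's identity reduces the stability criterion to the sign of one function, which is monotone by inspection on both graphs. Nondegeneracy follows from one test function per graph and holds at every frequency, so the exceptional frequency in the original statement disappears.
\end{abstract}

\section{Introduction}

We are concerned with the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}\tag{NLS}
i\partial_t v+\partial_{xx}^2v+|v|^{p-2}v=0,\qquad p>2,
\end{equation}
with continuity and Neumann--Kirchhoff conditions at the vertices, on one of two metric graphs:
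\begin{itemize}
\item the \emph{$\T$-graph}, where two half-lines and a pendant of length $\ell$ meet at a vertex;
\item the \emph{tadpole graph}, where one half-line and a loop of length $2\ell$ meet at a vertex.
\end{itemize}
Either graph is denoted by $\HH_\ell$. The function $e^{i\lambda t}u$, with frequency $\lambda>0$, solves \eqref{NLS} when
\begin{equation}\label{stat}
-u''+\lambda u=|u|^{p-2}u,\qquad u\in H^1(\HH_\ell).
\end{equation}
An \emph{action ground-state} is a nonzero solution of \eqref{stat} which, among all nonzero solutions, has the least action
\[
E(u)+\frac\lambda2\|u\|_2^2,\qquad\text{where}\quad E(u)=\frac12\|u'\|_2^2-\frac1p\|u\|_p^p .
\]
On both graphs there is exactly one positive action ground-state $u^\lambda$ (see Theorem \ref{thm:known}).

\begin{definition}[Orbital stability]
We call $u^\lambda$ \emph{stable} if, for each $\eta>0$, every solution of \eqref{NLS} that starts sufficiently $H^1$-close to the set $\{e^{i\gamma}u^\lambda:\gamma\in\R\}$ remains within $H^1$-distance $\eta$ of it for all $t>0$. Otherwise we call it \emph{unstable}.
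\end{definition}

On the line, ground-states are stable for $p<6$ and unstable for $p\geq6$, whatever the frequency (see \cite{Caz}). A compact edge breaks the scaling invariance, and the frequency then matters. For the tadpole with $p=6$, Noja and Pelinovsky \cite{NP} showed that the mass of $u^\lambda$ first increases and then decreases. Non-monotonicity of the mass for $p$ near $6$ was exploited in \cite{ACT1,Dov} to obtain non-uniqueness of energy ground-states. Its dynamical consequences were established by Agostinho, Correia and Tavares \cite{ACT3}, who introduced the following notion.

\begin{definition}[Stability transition]
For fixed $p$, there is a \emph{USU-stability transition} if one can find $0<\lambda_1<\dots<\lambda_6$ such that $u^\lambda$ is unstable on $[\lambda_1,\lambda_2]$, stable on $[\lambda_3,\lambda_4]$ and unstable on $[\lambda_5,\lambda_6]$. Exchanging the words ``stable'' and ``unstable'' defines an \emph{SUS-stability transition}.
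\end{definition}

Our purpose is to give a simpler proof of their main theorem, in the following slightly stronger form.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{ACT3}}]\label{thm:main}
Let $\ell>0$ and let $\HH_\ell$ be the $\T$-graph or the tadpole graph. There is $\varepsilon>0$ such that:
\begin{enumerate}
\item for $p\in(6,6+\varepsilon)$, a USU-stability transition occurs;
\item for $p\in(6-\varepsilon,6)$, an SUS-stability transition occurs;
\item for $p=6$, there is $\bar\lambda>0$, depending on the graph, such that
\begin{enumerate}
\item on the $\T$-graph, $u^\lambda$ is unstable for all $\lambda<\bar\lambda$ and stable for all $\lambda>\bar\lambda$;
\item on the tadpole graph, $u^\lambda$ is stable for all $\lambda<\bar\lambda$ and unstable for all $\lambda>\bar\lambda$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{ACT3}, part 3 is stated up to one further frequency $\lambda^*$, at which nondegeneracy is left open. Proposition \ref{prop:nondeg} covers every $\lambda>0$ and every $p>2$, as was expected in \cite[Remark 1.5]{ACT3}. The asymptotic results of \cite[Theorem 1.6]{ACT3} are a separate matter, which we do not discuss.
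\end{remark}

We keep the plan of \cite{ACT3}, but replace the proofs of its two hard steps.

\smallskip
\begin{enumerate}
\item \emph{Nondegeneracy.} An element of the kernel of the linearized operator would change sign exactly once. On the tadpole this is ruled out by testing with $u^{(p-1)/3}$. On the $\T$-graph it is ruled out by a logarithmic barrier and the inequality $3<e^2$. As a by-product, we recover the monotonicity of the length function of \cite{ACT1,ACT2}.
\item \emph{The mass for $p=6$.} In \cite{ACT3}, the derivative of the mass is written as a singular integral and estimated on the $\T$-graph, while the tadpole is quoted from \cite{NP}. We study the energy instead, which is a constant multiple of the Hamiltonian of the ODE on the compact edge. A single formula, \eqref{eq:DL}, then settles both graphs.
\item \emph{Perturbation in $p$.} This is the argument of \cite{ACT3}, except that continuity in $p$ is needed only for the mass, and not for its derivative.
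\end{enumerate}
\smallskip

Apart from textbook facts, we rely on three results: local well-posedness, the Grillakis--Shatah--Strauss theorem, and the description of $u^\lambda$ in Theorem \ref{thm:known}. Nothing proved in \cite{ACT3} or \cite{NP} is assumed.

\begin{remark}
Several of the tools are borrowed. Playing the single sign change of a kernel element against two orthogonality relations is a known way to prove nondegeneracy; see \cite{CGNT}, and \cite{Kwong} for its origins. On graphs, nondegeneracy was tied to the monotonicity of period functions in \cite{NP,KMPX}; for the monotonicity of the full period, see \cite{BDL}. Pohozaev's identity on graphs is in \cite[Proposition 3.1]{CGJT}, and the equality \eqref{eq:periods} of two elliptic periods is classical. The contribution of this note lies in the two test functions and in the decomposition leading to \eqref{eq:DL}.
\end{remark}

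Section \ref{sec:GSS} states the stability criterion and the perturbation argument, and Section \ref{sec:known} describes the ground-states. The hypotheses of the criterion are checked in Section \ref{sec:check}. Section \ref{sec:six} treats $p=6$ and completes the proof of Theorem \ref{thm:main}.

\section{Grillakis--Shatah--Strauss theory}\label{sec:GSS}

The rescaling $v\mapsto \ell^{2/(p-2)}v(\ell^2t,\ell x)$ sends solutions on $\HH_\ell$ to solutions on $\HH_1$ and multiplies frequencies by $\ell^2$. It preserves ground-states and their stability. It therefore suffices to prove Theorem \ref{thm:main} on $\HH_1$. From now on $u^\lambda$ lives on $\HH_1$, and
\[
\Theta(p,\lambda):=\|u^\lambda\|_2^2 .
\]
The Hessian of the action at $u^\lambda$ acts on real and imaginary parts through the self-adjoint operators
\[
\LL=-\frac{d^2}{dx^2}+\lambda-(p-1)(u^\lambda)^{p-2},\qquad \MM=-\frac{d^2}{dx^2}+\lambda-(u^\lambda)^{p-2},
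\]
with continuity and Neumann--Kirchhoff conditions. Consider the following assumptions.
\begin{enumerate}
\item[$(A_1)$] Equation \eqref{NLS} is locally well-posed in $H^1$, and conserves $E$ and the $L^2$-norm.
\item[$(A_2)$] The map $\lambda\mapsto u^\lambda\in H^1$ is of class $C^1$ on $(0,\infty)$.
\item[$(A_3)$] For each $\lambda>0$, the operator $\LL$ has trivial kernel and exactly one negative eigenvalue, which is simple. The operator $\MM$ is nonnegative, with kernel spanned by $u^\lambda$. The rest of both spectra is positive and bounded away from zero.
\end{enumerate}

\begin{theorem}[\cite{GSS}]\label{thm:GSS}
Under $(A_1)$--$(A_3)$, the ground-state $u^\lambda$ is stable if $\partial_\lambda\Theta(p,\lambda)>0$ and unstable if $\partial_\lambda\Theta(p,\lambda)<0$.
\end{theorem}

\subsection{A criterion for stability transitions}

The next statement is a variant of \cite[Theorem 2.3]{ACT3}.

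\begin{proposition}\label{prop:criterion}
Suppose that, for $p$ near $6$, assumptions $(A_1)$--$(A_3)$ hold and there is $C_p>0$ such that
\begin{equation}\label{eq:bounds}
C_p^{-1}\lambda^{\frac{6-p}{2(p-2)}}\le\Theta(p,\lambda)\le C_p\lambda^{\frac{6-p}{2(p-2)}}\qquad\text{for all }\lambda>0.
\end{equation}
If $\Theta$ is continuous in $p$ and $\Theta(6,\cdot)$ is not monotone, then parts 1 and 2 of Theorem \ref{thm:main} hold.
\end{proposition}

\begin{proof}
Choose $a<b$ with $\Theta(6,a)<\Theta(6,b)$. Then $\Theta(p,a)<\Theta(p,b)$ for $p$ near $6$. If moreover $p>6$, then \eqref{eq:bounds} gives $\Theta(p,0^+)=\infty$ and $\Theta(p,\infty)=0$. By the mean value theorem, $\partial_\lambda\Theta$ is negative at a point of $(0,a)$, positive at a point of $(a,b)$ and negative at a point of $(b,\infty)$. By $(A_2)$ these signs persist on small intervals, and Theorem \ref{thm:GSS} gives a USU transition.

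For $p<6$, choose instead $a<b$ with $\Theta(6,a)>\Theta(6,b)$. Now $\Theta(p,0^+)=0$ and $\Theta(p,\infty)=\infty$, so the three signs are reversed.
\end{proof}

\section{Ground-states on the $\T$ and tadpole graphs}\label{sec:known}

The \emph{tip} of $\HH_\ell$ is the free end of the pendant, or the midpoint of the loop. We let $x\geq0$ be the distance to the tip, so that the half-lines start at $x=\ell$. A function is \emph{radial} if it depends only on $x$. For a continuous radial function $v$, the Neumann--Kirchhoff conditions read
\begin{equation}\label{eq:NK}
v'(0)=0,\qquad v'(\ell^-)=\theta\,v'(\ell^+),
\end{equation}
where $\theta=2$ on the $\T$-graph and $\theta=\frac12$ on the tadpole. We set $c=\theta^2-1$, which equals $3$ and $-\frac34$ respectively.

\begin{theorem}[{\cite[Theorem 1.3 and Section 3.1]{ACT1}, \cite[Proposition 1.17 and its proof]{ACT2}}]\label{thm:known}
For all $p>2$ and $\lambda,\ell>0$, there is a unique positive action ground-state on $\HH_\ell$. It is radial, it is strictly decreasing in $x$, and it minimizes
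\begin{equation}\label{eq:quotient}
\frac{\|v'\|_2^2+\lambda\|v\|_2^2}{\|v\|_p^2}\qquad\text{over } v\in H^1(\HH_\ell)\setminus\{0\}.
\end{equation}
\end{theorem}

It is convenient to write
\begin{equation}\label{eq:scaling}
u^\lambda(x)=\lambda^{\frac1{p-2}}\,u(\ell x),\qquad \ell=\sqrt\lambda,
\end{equation}
where $u$ is the ground-state of frequency $1$ on $\HH_\ell$. On each edge it solves
\[
u''=f'(u),\qquad f(t)=\frac{t^2}2-\frac{|t|^p}p .
\]
The function $f$ increases on $[0,1]$, decreases on $[1,\infty)$, and is positive on $I:=(0,\varphi(0))$. Here
\[
\varphi(x)=\left(\tfrac p2\right)^{\frac1{p-2}}\sech^{\frac2{p-2}}\left(\tfrac{p-2}2x\right)
\]
is the soliton on the line.

\subsection{The length function}

We recall the phase-plane construction of \cite{ACT1,ACT2}. Fix $z\in I$. Since $-cf(z)<f(z)$, there is a unique $m>1$ with
\begin{equation}\label{eq:m}
f(m)=-cf(z).
\end{equation}
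Moreover $m>z$, and $f>f(m)$ on $[z,m)$. Hence the solution $U(\cdot\,;m)$ of $U''=f'(U)$, $U(0)=m$, $U'(0)=0$ decreases from $m$ to $z$ in the time
\begin{equation}\label{eq:L}
L(z)=\int_z^m\frac{dt}{\sqrt{2f(t)+2cf(z)}},
\end{equation}
and arrives with slope $-\theta\sqrt{2f(z)}\neq0$. By the implicit function theorem, $m$ and $L$ are smooth in $(p,z)$. With $\ell=L(z)$ and $y>0$ given by $\varphi(y)=z$, define
\begin{equation}\label{eq:uz}
u_z(x)=\begin{cases}U(x;m),&0\le x\le\ell,\\ \varphi(x-\ell+y),&x\geq\ell.\end{cases}
\end{equation}
This is a positive solution of frequency $1$ on $\HH_\ell$, with $u_z'<0$ for $x>0$, and
\begin{equation}\label{eq:ham}
(u_z')^2-2f(u_z)=\begin{cases}2cf(z),&x<\ell,\\0,&x>\ell.\end{cases}
\end{equation}

Every ground-state $u$ of frequency $1$ has this form, with $z=u(\ell)$. Indeed, decay at infinity and \eqref{eq:NK} give \eqref{eq:ham} for $u$, and in particular $f(z)\geq0$. If $f(z)=0$, then $u'(\ell^-)=0$ and $u''(\ell^-)=f'(z)<0$, so $u$ would increase just before $\ell$. Thus $z\in I$. Finally, $u(0)$ solves \eqref{eq:m}, and $u(0)\geq1$ because $u''(0)\le0$. It follows that $u=u_z$ and $L(z)=\ell$. In particular, $L$ maps $I$ onto $(0,\infty)$.

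\begin{lemma}\label{lem:bounds}
The bounds \eqref{eq:bounds} hold for every $p>2$.
\end{lemma}

\begin{proof}
By \eqref{eq:scaling}, it suffices to bound $\|u\|_2^2$ from above and below, uniformly in $\ell$. Let $N=\|u\|_{H^1}^2=\|u\|_p^p$. The quotient \eqref{eq:quotient} of $u$ equals $N^{1-2/p}$. Comparing with a fixed function supported inside a half-line, we get $N\le C$ with $C$ independent of $\ell$. Moreover,
\[
1<m^2=-2\int_0^\infty uu'\,dx\le N\qquad\text{and}\qquad N\le m^{p-2}\|u\|_2^2 .
\]
Hence $C^{-(p-2)/2}\le\|u\|_2^2\le C$.
\end{proof}

\section{The stability assumptions on the $\T$ and tadpole graphs}\label{sec:check}

In this section $p>2$ is arbitrary. We work with $u=u_z$ on $\HH_\ell$, $\ell=L(z)$, so that $\LL=-\frac{d^2}{dx^2}+f''(u)$ and
\begin{equation}\label{eq:Lu}
\LL u=-(p-2)u^{p-1}.
\end{equation}

\begin{proposition}\label{prop:nondeg}
For every $z\in I$, we have $\ker\LL=\{0\}$ and $L'(z)<0$.
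\end{proposition}

Before proving this, we deduce the assumptions of Section \ref{sec:GSS}.

\begin{proposition}\label{prop:A}
Assumptions $(A_1)$--$(A_3)$ hold, and $\Theta$ is continuous in $p$.
\end{proposition}

\begin{proof}
Assumption $(A_1)$ is \cite[Propositions 2.2 and 2.3]{CFN}.

Since $L'<0$, the equation $L(z)=\sqrt\lambda$ has a unique solution $z$, which is smooth in $(p,\lambda)$. Formulas \eqref{eq:scaling} and \eqref{eq:uz}, with the exponential decay of $\varphi$ and its derivatives, give $(A_2)$ and the continuity of $\Theta$.

By scaling, we may check $(A_3)$ for $u$. By Weyl's theorem, $\LL$ and $\MM$ have essential spectrum $[1,\infty)$. Integration by parts gives $\langle\MM v,v\rangle=\int u^2|(v/u)'|^2$, so $\MM\geq0$ and its kernel is spanned by $u$. By \eqref{eq:Lu}, $\langle\LL u,u\rangle<0$. The second variation of \eqref{eq:quotient} at its minimizer $u$ gives $\langle\LL v,v\rangle\geq0$ whenever $\int u^{p-1}v=0$. So $\LL$ has exactly one negative eigenvalue, counted with multiplicity. Its kernel is trivial by Proposition \ref{prop:nondeg}.
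\end{proof}

\subsection{Nondegeneracy}

For a function $v$ on an interval of $x$ not containing $\ell$ in its interior, set
\begin{equation}\label{eq:W}
W[v]=v'u'-vu'',\qquad\text{so that}\qquad \Big(\frac v{u'}\Big)'=\frac{W[v]}{(u')^2}\quad\text{for }x>0.
\end{equation}
If $v''=f''(u)v$, then $W[v]$ is constant. On $[0,\ell]$, let $\psi=\partial_mU(\cdot\,;m)$. It solves this equation with $\psi(0)=1$ and $\psi'(0)=0$, whence
\[
W[\psi]=G:=-f'(m)>0 .
\]

\begin{lemma}\label{lem:kernel}
Each of the conditions $\ker\LL\neq\{0\}$ and $L'(z)=0$ is equivalent to
\begin{equation}\label{eq:deg}
c\,f'(z)\,\psi(\ell)=G .
\end{equation}
If \eqref{eq:deg} holds, then $\psi$ extends to a radial element of $\ker\LL$, and there is $x_0\in(0,\ell)$ such that $\psi>0$ for $x<x_0$ and $\psi<0$ for $x>x_0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:m} gives $m'(z)=cf'(z)/G$. Differentiating $U(L(z);m(z))=z$ then gives
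\begin{equation}\label{eq:Lprime}
u'(\ell^-)\,L'(z)=1-\frac{cf'(z)\psi(\ell)}{G},
\end{equation}
which proves the claim about $L'$.

Let $v\in\ker\LL$. On a half-line $W[v]$ is constant and tends to $0$, so $v$ is a multiple of $u'$ there. The operator $\LL$ commutes with the symmetry that exchanges the two half-lines, or the two halves of the loop. We may thus assume that $v$ is either odd or even under this symmetry.

An odd $v$ vanishes at $x=\ell$, and so on the half-lines, because $u'(\ell^+)\neq0$. On the pendant it vanishes by oddness. On each half of the loop we have $v(0)=u'(0)=0$, so $W[v]=0$ and $v$ is again a multiple of $u'$. Since $u'(\ell^-)\neq0$, we conclude that $v=0$.

An even $v$ is radial. It must then be a multiple of $\psi$, extended to $x\geq\ell$ by $\psi(\ell)u'/u'(\ell^+)$. This extension lies in $\ker\LL$ exactly when $\psi'(\ell^-)=\theta\psi(\ell)f'(z)/u'(\ell^+)$. After multiplication by $u'(\ell^-)=\theta u'(\ell^+)$, this reads $G+\psi(\ell)f'(z)=\theta^2\psi(\ell)f'(z)$, which is \eqref{eq:deg}.

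In that case \eqref{eq:Lu} gives $\int u^{p-1}\psi=0$, so $\psi$ changes sign. On the other hand, $\psi/u'$ is strictly increasing on $(0,\ell]$ by \eqref{eq:W}, and $\psi$ has the sign of $\psi(\ell)$ for $x\geq\ell$. This yields $x_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nondeg}]
It suffices to show that \eqref{eq:deg} never holds. Indeed, $\ker\LL$ is then trivial and $L'$ does not vanish on $I$, while $L'(1)=1/u'(\ell^-)<0$ by \eqref{eq:Lprime}. Assume \eqref{eq:deg} by contradiction.

\medskip
\noindent\textit{Case 1. The tadpole graph.} Let $\beta=(p-1)/3$, so that $u''=u-u^{3\beta}$, and suppose first that $\beta\neq1$. The function $u^\beta$ satisfies \eqref{eq:NK} and decays exponentially along with its derivatives, so it lies in the domain of $\LL$. We have
\[
\LL(u^\beta)=-u^{p-1}R,\qquad R:=\beta(\beta-1)u^{-2\beta-2}(u')^2+(\beta-1)u^{-2\beta}+2\beta u^{\beta-1}.
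\]
When $R$ is differentiated, the terms that are linear in $u'$ cancel, and there remains
\[
R'=-2\beta(\beta+1)(\beta-1)\,u^{-2\beta-3}(u')^3\qquad(x\neq\ell).
\]
This has the sign of $\beta-1$. So does the jump of $R$ at $x=\ell$, because $u'(\ell^+)^2=4u'(\ell^-)^2$. Thus $R$ is strictly monotone on $(0,\infty)$, and $(R-R(x_0))\psi$ has one strict sign for $x\neq x_0$. But $\psi$ is orthogonal to both $\LL(u^\beta)$ and $\LL u$, so
\[
\int_{\HH_\ell}u^{p-1}\big(R-R(x_0)\big)\psi=0,
\]
a contradiction. If $\beta=1$, that is $p=4$, the same argument applies with $u\log u$ in place of $u^\beta$. Then $R=u^{-4}(u')^2+u^{-2}+2\log u-1$ and $R'=-4u^{-5}(u')^3$.

\medskip
\noindent\textit{Case 2. The $\T$-graph.} Here $c=3$ and $\psi(\ell)<0$, so \eqref{eq:deg} forces $f'(z)<0$. Therefore $u\geq z>1$ on $[0,\ell]$. For $t>1$, the function $g(t):=-f'(t)=t^{p-1}-t$ is positive and increasing, and
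\[
k(t):=\frac{g'(t)}{g(t)}=\frac1t\Big(p-1+\frac{p-2}{t^{p-2}-1}\Big)
\]
is decreasing. Note that $G=g(m)$. On $[0,\ell]$ we compare $\psi$ with
\[
\chi:=1+\log\frac{g(u)}{G}\le1 .
\]
Since $u''=-g(u)$ and $u'\le0$,
\[
W[\chi]=k(u)(u')^2+\chi g(u),\qquad W[\chi]'=k'(u)(u')^3+(\chi-1)g'(u)u'\geq0 .
\]
As $W[\chi](0)=G$, we get $W[\chi]\geq W[\psi]$. By \eqref{eq:W}, $(\psi-\chi)/u'$ is nonincreasing. It tends to $0$ as $x\to0$, because $\psi-\chi=O(x^2)$ and $u''(0)\neq0$. Hence $\psi\geq\chi$. With $s=g(z)/G$, condition \eqref{eq:deg} now gives
\[
1=-3s\,\psi(\ell)\le-3s(1+\log s)\le3e^{-2}<1,
\]
a contradiction.
\end{proof}

\section{Stability transitions near $p=6$}\label{sec:six}

\begin{theorem}\label{thm:mass}
There is $\bar\lambda>0$ such that $c\,\partial_\lambda\Theta(6,\lambda)$ is negative for $\lambda<\bar\lambda$ and positive for $\lambda>\bar\lambda$.
\end{theorem}

Taking this for granted, we can finish the proof of the main result.

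\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:A}, Theorem \ref{thm:GSS} applies at every frequency. Since $c>0$ on the $\T$-graph and $c<0$ on the tadpole, part 3 follows from Theorem \ref{thm:mass}. That theorem also shows that $\Theta(6,\cdot)$ is not monotone. Parts 1 and 2 then follow from Proposition \ref{prop:criterion} and Lemma \ref{lem:bounds}.
\end{proof}

\subsection{Monotonicity of the mass for $p=6$}

From now on $p=6$. We set
\[
F(z)=L(z)^3f(z),
\]
and we denote by $\kappa\in\{1,2\}$ the length of the compact edge of $\HH_1$.

\begin{lemma}\label{lem:poho}
If $\lambda=L(z)^2$, then
\[
\partial_\lambda\Theta(6,\lambda)=-\frac{\kappa c}{\lambda}\,F'(z)\,\frac{dz}{d\lambda}.
\]
\end{lemma}

\begin{proof}
Write $v=u^\lambda$. By \eqref{eq:scaling} and \eqref{eq:ham}, the quantity $(v')^2-\lambda v^2+\frac13v^6$ equals $2c\lambda^{3/2}f(z)=2cF(z)$ on the compact edge and vanishes on the half-lines. Integrate it over $\HH_1$ and add the identity $\int\big((v')^2+\lambda v^2-v^6\big)=0$. The result is
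\[
4E(u^\lambda)=2\kappa cF(z).
\]
On the other hand, \eqref{stat} gives $\frac{d}{d\lambda}E(u^\lambda)=-\lambda\int u^\lambda\,\partial_\lambda u^\lambda=-\frac\lambda2\,\partial_\lambda\Theta$.
\end{proof}

\begin{lemma}\label{lem:F}
There is $\bar z\in(0,1)$ such that $F'(z)>0$ for $z<\bar z$ and $F'(z)<0$ for $z>\bar z$.
\end{lemma}

\begin{proof}
For $z\geq1$ we have $f'\le0$ and $L'<0$, so $F'=L^2(Lf'+3fL')<0$. For $z<1$ we have $f'>0$ and
\[
F'=L^2f'\,\DD L,\qquad\text{where}\quad \DD:=1+3\,\frac{f(z)}{f'(z)}\,\frac d{dz}.
\]
Since $F'(1)<0$, the function $\DD L$ is negative for $z<1$ close to $1$. It is thus enough to show that $\DD L$ is strictly decreasing on $(0,1)$ and tends to $+\infty$ as $z\to0$.

Let $z\in(0,1)$ and $h=2cf(z)$. Put $z_0=0$ if $c>0$. If $c<0$, let $z_0\in(0,z)$ be the root of $2f+h$. By \eqref{eq:L},
\[
L=A-B,\qquad A=\int_{z_0}^m\frac{dt}{\sqrt{2f(t)+h}},\qquad B=\int_{z_0}^z\frac{dt}{\sqrt{2f(t)+h}} .
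\]
We rewrite $A$ and $B$ as integrals over intervals that do not depend on $z$.

\medskip
\noindent\textit{Step 1. The integral $A$.} Let $V(X)=X^3+X^2$ and $\eta=h^2/3$, and let $X_+$ be the positive root of $V=\eta$. Since $2f(t)=t^2-t^6/3$, the substitution $X=h/t^2$ gives
\[
\frac{|dt|}{\sqrt{2f(t)+h}}=\frac{|dX|}{2\sqrt{V(X)-\eta}} .
\]
If $c>0$, then $X$ runs over $(X_+,\infty)$. If $c<0$, it runs between the two negative roots $X_1<X_2$ of $V=\eta$, and
\begin{equation}\label{eq:periods}
\int_{X_1}^{X_2}\frac{dX}{\sqrt{V(X)-\eta}}=\int_{X_+}^\infty\frac{dX}{\sqrt{V(X)-\eta}} .
\end{equation}
To see this, note that $(V-\eta)^{-1/2}$ has a holomorphic branch in the upper half-plane that decays like $|X|^{-3/2}$. Its integral over $\R$ is therefore zero, and the real part of this identity is \eqref{eq:periods}.

So, on both graphs, $A=\frac12\int_{X_+}^\infty(V-\eta)^{-1/2}dX$. Defining $X=X(r,z)>0$ by $V(X)=r\eta$, we obtain
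\[
A=\int_1^\infty\Psi(X)\,\frac{dr}{2\sqrt{r(r-1)}},\qquad \Psi(X):=\frac{\sqrt{V(X)}}{V'(X)}=\frac{\sqrt{1+X}}{2+3X}.
\]
As $\eta$ is a constant multiple of $f(z)^2$, we have $\frac{f(z)}{f'(z)}\partial_zX=2V/V'=2X(1+X)/(2+3X)$. Also,
\[
\frac{\Psi'}{\Psi}=-\frac{4+3X}{2(1+X)(2+3X)}<0,\qquad\text{whence}\qquad
\DD\big[\Psi(X)\big]=\Big(1-\frac{3X(4+3X)}{(2+3X)^2}\Big)\Psi=\frac{4\,\Psi(X)}{(2+3X)^2}.
\]

\medskip
\noindent\textit{Step 2. The integral $B$.} Let $r_0=\max\{0,-c\}$. Defining $t=t(r,z)\in(0,z]$ by $f(t)=rf(z)$, we obtain
\[
B=\int_{r_0}^1\Phi(t)\,\frac{dr}{2\sqrt{r(r+c)}},\qquad \Phi(t):=\frac{\sqrt{2f(t)}}{f'(t)}=\frac{\sqrt{1-t^4/3}}{1-t^4}.
\]
This time $\frac{f(z)}{f'(z)}\partial_zt=f(t)/f'(t)=t(3-t^4)/\big(6(1-t^4)\big)$, and
\[
\frac{\Phi'}{\Phi}=\frac{2t^3(5-t^4)}{(3-t^4)(1-t^4)}>0,\qquad\text{whence}\qquad
\DD\big[\Phi(t)\big]=\Big(1+\frac{t^4(5-t^4)}{(1-t^4)^2}\Big)\Phi=\frac{(1+3t^4)\,\Phi(t)}{(1-t^4)^2}.
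\]

\medskip
\noindent\textit{Step 3. Conclusion.} Locally uniformly in $z\in(0,1)$, the functions $\Psi(X)$ and $\DD[\Psi(X)]$ are $O(r^{-1/6})$, while $\Phi(t)$ and $\DD[\Phi(t)]$ are bounded. We may therefore differentiate under the integrals:
\begin{equation}\label{eq:DL}
\DD L=\int_1^\infty\frac{4\,\Psi(X)}{(2+3X)^2}\,\frac{dr}{2\sqrt{r(r-1)}}-\int_{r_0}^1\frac{(1+3t^4)\,\Phi(t)}{(1-t^4)^2}\,\frac{dr}{2\sqrt{r(r+c)}} .
\end{equation}
For fixed $r$, both $X$ and $t$ increase with $z$. The first integrand is strictly decreasing in $X$, and the second is strictly increasing in $t$. Hence $\DD L$ is strictly decreasing. As $z\to0$, we have $X\downarrow0$ and $t\downarrow0$. The second integral stays bounded, and by monotone convergence the first tends to $\int_1^\infty\frac{dr}{4\sqrt{r(r-1)}}=+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Let $\bar\lambda=L(\bar z)^2$. Since $dz/d\lambda<0$, Lemma \ref{lem:poho} shows that $c\,\partial_\lambda\Theta(6,\lambda)$ has the sign of $F'(z)$, and $\lambda<\bar\lambda$ corresponds to $z>\bar z$. The claim follows from Lemma \ref{lem:F}.
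\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{ACT1} F. Agostinho, S. Correia and H. Tavares, \emph{Classification and stability of positive solutions to the NLS equation on the $\T$-metric graph}, Nonlinearity 37 (2024); arXiv:2306.13521.

\bibitem{ACT2} F. Agostinho, S. Correia and H. Tavares, \emph{A comprehensive study of bound-states for the nonlinear Schr\"odinger equation on single-knot metric graphs}, arXiv:2502.14097.

\bibitem{ACT3} F. Agostinho, S. Correia and H. Tavares, \emph{Stability transitions of NLS action ground-states on metric graphs}, arXiv:2506.23166.

\bibitem{BDL} R. D. Benguria, M. C. Depassier and M. Loss, \emph{Monotonicity of the period of a non linear oscillator}, Nonlinear Anal. 140 (2016), 61--68.

\bibitem{CFN} C. Cacciapuoti, D. Finco and D. Noja, \emph{Ground state and orbital stability for the NLS equation on a general starlike graph with potentials}, Nonlinearity 30 (2017), 3271--3303.

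\bibitem{CGJT} P. Carrillo, D. Galant, L. Jeanjean and C. Troestler, \emph{Infinitely many normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs with localized nonlinearities}, arXiv:2403.10959.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, American Mathematical Society, 2003.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. 39 (2007), 1070--1111.

\bibitem{Dov} S. Dovetta, \emph{Non-uniqueness of normalized ground states for nonlinear Schr\"odinger equations on metric graphs}, Proc. Lond. Math. Soc. 130 (2025), no. 2; arXiv:2409.04098.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. 74 (1987), 160--197.

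\bibitem{KMPX} A. Kairzhan, R. Marangell, D. E. Pelinovsky and K. L. Xiao, \emph{Standing waves on a flower graph}, J. Differential Equations 271 (2021), 719--763.

\bibitem{Kwong} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{NP} D. Noja and D. E. Pelinovsky, \emph{Standing waves of the quintic NLS equation on the tadpole graph}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 173.

\end{thebibliography}

\end{document}
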